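\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\rk}{\operatorname{rk}}
\def\PP{\mathbb{P}}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\L{\mathcal L}
\def\Q{\mathcal Q}
\def\O{\mathcal O}

\begin{document}

\title[A sharp bound for the first Chern class of an Ulrich bundle]{A sharp lower bound for the first Chern class of an Ulrich vector bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\E$ be a rank $r$ Ulrich vector bundle on a smooth variety $X\subseteq\PP^N$ of dimension $n$ and degree $d$. Lopez proved that, if $X$ is not covered by lines, then $c_1(\E)^n\ge r^n$ and, for $r\ge2$, $c_1(\E)^n\ge r(d-1)$. We prove that $c_1(\E)^n\ge r^n(d-n)$. This holds as soon as $\E$ has degree at least $r$ on the lines through a general point, and in this form it is optimal for all $n$, $r$ and $d>n$. It is a special case of an inequality valid for every Ulrich bundle. For bundles that are Ulrich with respect to $\O_X(t)$ we show that $c_1(\E)^n\ge(n!-o(1))r^nt^nd$ as $t\to\infty$, uniformly in $X$ and $r$. The constant $n!$ is optimal.
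\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\PP^N$ be a smooth irreducible variety of dimension $n\ge1$ and degree $d$. A vector bundle $\E$ on $X$ is Ulrich if the twists $\E(-1),\dots,\E(-n)$ have no cohomology (see \cite{es,b}). Such a bundle is $0$-regular, that is $H^i(\E(-i))=0$ for $i>0$, so it is globally generated.

Lopez discovered that any further positivity of $\E$ is governed by the lines in $X$. He proved in \cite[Thm.~1]{lo} that, if $\E$ has rank $r$ and $x$ lies on no line of $X$, then $c_1(\E)^k\cdot Z\ge r^k\mult_xZ$ for every $k$-dimensional subvariety $Z$. If $X$ is not covered by lines, he showed that $\E$ is big and, with the help of \cite{si}, that
\begin{equation}\label{old}
c_1(\E)^n\ge r^n\qquad\hbox{and, if $r\ge2$,}\qquad c_1(\E)^n\ge r(d-1).
\end{equation}

The qualitative part of this theorem has since been sharpened. Lopez and Sierra \cite{ls} characterized the ampleness of $\E$ and of $\det\E$ by restriction to lines. Buttinelli \cite{bu} proved that the augmented base locus ${\bf B}_+(\E)$ is the union of the lines on which $\E$ is not ample. Non-big Ulrich bundles have been classified in several cases (see for example \cite{lms,lt}). Less is known about the size of $c_1(\E)^n$. The bounds \eqref{old} were extended to ample and free polarizations in \cite[Thm.~1]{bu}, and we know of no better general bound in the literature. On Del Pezzo surfaces, however, Coskun, Kulkarni and Mustopa \cite[Prop.~2.21]{ckm} deduced from Bogomolov's inequality that $c_1(\E)^2\ge r^2(d-2)$.

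We will see that the last inequality is an instance of a general one. To state it we need two invariants.

\begin{notation}\label{em}
Let $\E$ be a rank $r$ globally generated bundle on $X$. For $x\in X$ let $C_x$ be the union of $\{x\}$ and of the lines $\ell$ with $x\in\ell\subseteq X$. Set
$$m(x)=\dim C_x,\qquad e(x)=\min\big(\{r\}\cup\{c_1(\E)\cdot\ell : \ell \hbox{ a line},\ x\in\ell\subseteq X\}\big).$$
The lines in $X$ form a bounded family, so these functions are constant on a dense open subset. We denote their values there by $m$ and $e$.
\end{notation}

Thus $m=0$ and $e=r$ if $X$ is not covered by lines. We also have $e=r$ whenever $\E$ is ample on the lines through a general point. For an Ulrich bundle the latter condition means that ${\bf B}_+(\E)\ne X$, by \cite[Thm.~2]{bu}.

\begin{bthm}\label{main}
Let $X\subseteq\PP^N$ be a smooth irreducible variety of dimension $n\ge1$ and degree $d$. Let $\E$ be a rank $r$ Ulrich, or just $0$-regular, vector bundle on $X$. Then
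\begin{equation}\label{gen}
c_1(\E)^n\ge r^{n-m}e^m(d-n).
\end{equation}
In particular, if $X$ is not covered by lines, or more generally if $e=r$, then
\begin{equation}\label{sharp}
c_1(\E)^n\ge r^n(d-n).
\end{equation}
Moreover, if $d\ge2n$ and $x_1,\dots,x_d\in X$ are general, every subvariety $Z\subseteq X$ of dimension $k\ge1$ satisfies
\begin{equation}\label{multi}
c_1(\E)^k\cdot Z\ge\Big(\frac er\Big)^m\Big(1-\frac nd\Big)r^k\sum_{i=1}^d\mult_{x_i}Z.
\end{equation}
\end{bthm}

The bound \eqref{sharp} implies both bounds in \eqref{old}, see Remarks \ref{rem}(1). It is optimal: for all $n,r\ge1$ and $d\ge n+1$ there is an Ulrich bundle with $e=r$ for which equality holds. For $n\le3$ equality occurs, in every rank and in arbitrarily large degree, even on varieties not covered by lines (Lemma \ref{exa}). We do not know whether this can happen for $n\ge4$. When $0<e<r$ the exponent of $r$ in \eqref{gen} is optimal (Remarks \ref{rem}(2)), but we make no such claim for the constant.

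For $d\ge2n$, Theorem \ref{main} comes from a result in which the embedding of $X$ plays no role.

\begin{defi}
A vector bundle $\E$ on $X$ {\it separates $d$ general points} if $H^0(\E)\to\bigoplus_{i=1}^d\E_{x_i}$ is surjective for some, hence for a general, choice of distinct points $x_1,\dots,x_d$. Here $\E_x$ is the fiber of $\E$ at $x$.
\end{defi}

\begin{bthm}\label{main2}
Let $X$ be a smooth irreducible projective variety of dimension $n\ge1$. Let $\E$ be a rank $r$ vector bundle with nef determinant that separates $d\ge2n$ general points. Let $\theta\in[0,1]$ be such that
$$c_1(\E)^k\cdot Z\ge\theta r^k\mult_xZ$$
for all $x$ in a dense open subset of $X$ and all subvarieties $Z$ of any dimension $k\ge1$. Then, for general $x_1,\dots,x_d\in X$ and all such $Z$,
$$c_1(\E)^k\cdot Z\ge\theta\Big(1-\frac nd\Big)r^k\sum_{i=1}^d\mult_{x_i}Z.$$
In particular $c_1(\E)^n\ge\theta r^n(d-n)$.
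\end{bthm}

For a very ample line bundle the last assertion is the classical fact that a nondegenerate $n$-fold in $\PP^{d-1}$ has degree at least $d-n$.

The theorem of Lopez also covers Ulrich bundles for $(X,\O_X(t))$ with $t\ge2$. For these, Theorem \ref{main} gives $c_1(\E)^n\ge r^n(t^nd-n)$. When $t$ is large one gains a further factor $n!$. Set
$$\kappa_n(t)=\frac{(t-1)^n}{\binom{n+t-2}{n}}=n!\prod_{i=1}^{n-1}\frac{t-1}{t-1+i}.$$

\begin{bthm}\label{main3}
For every $n\ge1$ and $\varepsilon>0$ there is a constant $d_0=d_0(n,\varepsilon)$ with the following property. Let $X\subseteq\PP^N$ be a smooth irreducible variety of dimension $n$ and degree $d$, and let $t\ge2$ be such that $t^nd\ge d_0$. Let $\E$ be a rank $r$ vector bundle that is Ulrich, or just $0$-regular, with respect to $\O_X(t)$. Then
$$c_1(\E)^n\ge(1-\varepsilon)\,\kappa_n(t)\,r^nt^nd.$$
In particular $c_1(\E)^n\ge(n!-o(1))r^nt^nd$ as $t\to\infty$, with an error term depending only on $n$ and $t$.
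\end{bthm}

The constant $n!$ is optimal in every dimension, and on surfaces $\kappa_2(t)$ is optimal for every $t$, see Remarks \ref{rem}(3).

Let us describe the method. We cut a subvariety passing through several general points with a divisor in $|\det\E|$ that is very singular at all of them but one, and misses that one. We learned this device from K\"uchle's work on multiple point Seshadri constants \cite{ku}. The obvious divisors only give $c_1(\E)^n\ge r^nd/(n+1)$ when $e=r$. To do better we use sections of $\E$ with a double zero. These may fail to generate $\E$ generically, but the total failure is bounded (Lemma \ref{div}), and Lemma \ref{num} turns this bound into the exact constant when $d\ge2n$. For $d<2n$ we use theorems of Barth and Ionescu. The divisors needed for Theorem \ref{main3} are built from Harder--Narasimhan filtrations.

The ground field is $\mathbb C$, and subvarieties are closed, reduced and irreducible. We write $H$ for the hyperplane class.

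\section{Ulrich vector bundles on scrolls and products}

We begin with the examples. If $\L_i$ is Ulrich for $(X_i,H_i)$, $i=1,2$, then by the K\"unneth formula (see \cite[Prop.~2.6]{es})
\begin{equation}\label{prod}
\L_1\boxtimes\L_2((\dim X_1)H_2)\ \hbox{ is Ulrich for }\ (X_1\times X_2,H_1\boxtimes H_2).
\end{equation}

\begin{lemma}\label{exa}
Let $r\ge1$. There is a rank $r$ Ulrich bundle with $e=r$ and $c_1(\E)^n=r^n(d-n)$ on
\begin{itemize}
\item[(i)] any smooth rational normal scroll of dimension $n\ge1$ and degree $d\ge n+1$;
\item[(ii)] some smooth $n$-fold of degree $d=an^2$ not covered by lines, for every $n\le3$ and $a\ge2$.
\end{itemize}
\end{lemma}
\begin{proof}
In both cases we take $\E=\L^{\oplus r}$ for a line bundle $\L$.

(i) Let $X=\PP(\bigoplus_{i=1}^n\O_{\PP^1}(a_i))$ with $a_i\ge1$ and $\sum a_i=d$. Let $F$ be a fiber and let $\L=\O_X(H-F)$. Then $\L(-1)=\O_X(-F)$ has no cohomology, and $\L(-p)$ has none on the fibers for $2\le p\le n$. So $\L$ is Ulrich, and $\L^n=d-n$. A line not contained in a fiber lies in the subscroll given by the summands with $a_i=1$, which is not all of $X$ since $d>n$. Hence $e=r$.

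(ii) For $n=1,2,3$ let $Y$ be, respectively, a point, a smooth conic and a smooth cubic surface. Then $Y$ has dimension $n-1$ and degree $n$, and it is not covered by lines. The pull-back $\L_Y$ of $\O_{\PP^{n-1}}(1)$ under a birational morphism $Y\to\PP^{n-1}$ is well known to be Ulrich (for the cubic it is the class of a twisted cubic). Embed $X=Y\times\PP^1$ by $\O_Y(1)\boxtimes\O_{\PP^1}(a)$. Then $X$ is not covered by lines and $d=an^2$. By \eqref{prod}, $\L=\L_Y\boxtimes\O_{\PP^1}(na-1)$ is Ulrich, and $\L^n=n(na-1)=d-n$.
\end{proof}

\begin{remarks}\label{rem}\hfill
\begin{itemize}
\item[(1)] If $d\le n$, a general projection of $X$ to $\PP^{n+1}$ is a hypersurface covered by lines, and then $X$ is covered by lines too. So $d\ge n+1$ in the situation of \eqref{old}. Thus $r^n(d-n)\ge r^n$ and, if $r\ge2$, also $r^n(d-n)\ge rn(d-n)\ge r(d-1)$.
\item[(2)] Let $1\le m\le n-1$. Let $Y$ be an $(n-m)$-fold that contains no lines and has an Ulrich line bundle $\L$, for instance a product of conics. By \eqref{prod}, the bundle
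$$\E=(\O_{\PP^m}(n-m)\boxtimes\L)\oplus(\O_{\PP^m}\boxtimes\L(m))^{\oplus(r-1)}$$
is Ulrich on $\PP^m\times Y$. Here $\dim C_x=m$, we have $e=n-m$ for large $r$, and $c_1(\E)^n$ is a polynomial of degree $n-m$ in $r$.
\item[(3)] Let $X=(\PP^1)^n$ with $\O_X(1)=\O(1,\dots,1,a)$, so that $d=n!\,a$. By \eqref{prod}, the bundle $\E=\O(t-1,2t-1,\dots,(n-1)t-1,nta-1)^{\oplus r}$ is Ulrich for $(X,\O_X(t))$, and
$$\frac{c_1(\E)^n}{r^nt^nd}=\Big(n-\frac1{ta}\Big)\prod_{i=1}^{n-1}\Big(i-\frac1t\Big).$$
This tends to $n!$ as $t\to\infty$. For $n=2$ and fixed $t$ it tends to $\kappa_2(t)$ as $a\to\infty$.
\end{itemize}
\end{remarks}

\section{Lines through a point}

In this section $X\subseteq\PP^N$ is smooth and irreducible, of dimension $n$ and degree $d$, and $\E$ is a rank $r$ vector bundle that is $0$-regular with respect to $\O_X(1)$. It is globally generated by \cite[Thm.~1.8.5]{laz}, so $c_1(\E)$ is nef. For Ulrich bundles, the separation properties in the next lemma are in \cite[Lemmas 3.1 and 3.2]{ls}.

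\begin{lemma}\label{sep}\hfill
\begin{itemize}
\item[(i)] $\E$ separates $d$ general points, and $c_1(\E)\cdot H^{n-1}\ge r(d-1)$.
\item[(ii)] If $x\in X$ and $y\in X\setminus C_x$, there is $\Delta\in|\det\E|$ with $\mult_x\Delta\ge r$ and $y\notin\Delta$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Gamma$ be a finite scheme cut out on $X$ by $n$ hyperplanes. The Koszul resolution of $\mathcal I_\Gamma$ and the vanishings $H^i(\E(-i))=0$ give $H^1(\mathcal I_\Gamma\otimes\E)=0$. Hence $H^0(\E)\to H^0(\E_{|\Gamma})$ is surjective. For $y\in\Gamma$ we can therefore find $r$ sections that give a basis of $\E_y$ and vanish at the other points of $\Gamma$. Their wedge product defines a divisor $\Delta\in|\det\E|$ that misses $y$ and has multiplicity at least $r$ at the other points of $\Gamma$.

For (i), take as $\Gamma$ a general hyperplane section of a smooth irreducible curve section of $X$, and intersect $\Delta$ with this curve. For (ii), note that the line $\langle x,y\rangle$ meets $X$ in a finite set. So $n$ general hyperplanes containing it cut out a finite scheme $\Gamma$ containing $x$ and $y$.
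\end{proof}

The following extends the local inequality of \cite[Thm.~1]{lo} to all points of $X$.

\begin{lemma}\label{one}
Let $x\in X$, let $Z\subseteq X$ be a subvariety of dimension $k\ge0$ and let $j=\min\{k,m(x)\}$. Then
$$c_1(\E)^k\cdot Z\ge r^{k-j}e(x)^j\mult_xZ.$$
\end{lemma}
\begin{proof}
We will use, here and later, that an effective divisor $\Delta$ not containing $Z$ satisfies
\begin{equation}\label{mm}
\mult_x(\Delta\cdot Z)\ge\mult_x\Delta\cdot\mult_xZ,
\end{equation}
where multiplicities are extended linearly to cycles (see \cite[\S12.4]{fu}).

Let $C$ be an irreducible curve through $x$. We claim that $c_1(\E)\cdot C\ge e(x)\mult_xC$. If $C\not\subseteq C_x$ this follows from Lemma \ref{sep}(ii). If $C\subseteq C_x$, the lines joining $x$ to the points of $C$ form a $\PP^1$-bundle $S$ over the normalization of $C$, with a morphism $S\to X$. One section of $S$ is contracted to $x$, and another is mapped birationally onto $C$. The first section and a fiber generate the numerical classes on $S$. Hence $C$ is numerically equivalent to a multiple of a line $\ell$ through $x$, necessarily to $(\deg C)\ell$. Thus $c_1(\E)\cdot C\ge e(x)\deg C\ge e(x)\mult_xC$, as claimed.

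So the Seshadri constant of $\det\E$ at $x$ is at least $e(x)$. By \cite[Props.~5.1.5 and 5.1.9]{laz} this proves the lemma for $k\le m(x)$. If $k>m(x)$, choose $y\in Z\setminus C_x$ and $\Delta$ as in Lemma \ref{sep}(ii). We conclude by \eqref{mm} and by induction on $k$, applied to the components of $\Delta\cdot Z$.
\end{proof}

\section{From one point to many}

In this section $X$ is a smooth irreducible projective variety of dimension $n\ge1$ and $D$ is a nef divisor on $X$ with $|D|\ne\emptyset$.

\begin{notation}
For $i\ge1$ we let $\varphi_i(D)$ be the largest integer $\varphi$ such that, for general $x_1,\dots,x_i\in X$, there is $\Delta\in|D|$ with $\sum_{h=1}^i\mult_{x_h}\Delta\ge\varphi$.
\end{notation}

\begin{lemma}\label{cut}
Let $\lambda>0$ and $\theta\in[0,1]$. Assume that $D^k\cdot Z\ge\theta\lambda^k\mult_xZ$ for all $x$ in a dense open subset $U$ and all subvarieties $Z$ of any dimension $k\ge1$. Let $j\ge1$ and set
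$$\psi_i=\frac{\varphi_i(D)}{\lambda(i+1)},\qquad c=\min\Big\{\prod_{i\in I}\psi_i : I\subseteq\{1,\dots,j-1\},\ |I|\le n\Big\}.$$
Then, for general $x_1,\dots,x_j\in X$, every subvariety $Z$ of dimension $k$ satisfies
$$D^k\cdot Z\ge c\,\theta\lambda^k\sum_{i=1}^j\mult_{x_i}Z.$$
\end{lemma}
\begin{proof}
For a given vector $(\mu_1,\dots,\mu_i)$ of nonnegative integers, consider the tuples $(y_1,\dots,y_i)$ for which some $\Delta\in|D|$ has $\mult_{y_h}\Delta\ge\mu_h$ for all $h$. They form a constructible set. Only finitely many vectors have sum $\varphi_i(D)$, so for one of them, say $(\mu_{i,1},\dots,\mu_{i,i})$, this set is dense. Therefore the tuples $(y_1,\dots,y_{i+1})$ such that
\begin{equation}\label{good}
\hbox{there is $\Delta\in|D|$ with $\mult_{y_h}\Delta\ge\mu_{i,h}$ for $h\le i$ and $y_{i+1}\notin\Delta$}
\end{equation}
form a dense constructible subset of $X^{i+1}$. As $x_1,\dots,x_j$ are general, we may assume that they lie in $U$ and that \eqref{good} holds for every $i<j$ and every ordered choice of $i+1$ of them.

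Let $c(k,l)$ be the minimum of $\prod_{i\in I}\psi_i$ over the subsets $I\subseteq\{1,\dots,l-1\}$ with $|I|\le k$. It is at most $1$, it is nonincreasing in $k$ and in $l$, and $c(n,j)=c$. Write $\sigma(Z)=\sum_{i=1}^j\mult_{x_i}Z$. We prove by induction on $k$ that
$$D^k\cdot Z\ge c(k,l)\,\theta\lambda^k\sigma(Z)$$
if $Z$ contains at most $l$ of the points $x_i$. We may assume that it contains exactly $l$ of them. The case $k=0$ is clear, and the cases $l=0,1$ hold by hypothesis.

Let $k\ge1$ and $l\ge2$. Order the points lying on $Z$ as $y_1,\dots,y_l$ and take $\Delta$ as in \eqref{good}, with $i=l-1$. Then $\Delta$ does not contain $Z$, and each component of the effective cycle $\Delta\cdot Z$ contains at most $l-1$ of the points. By induction and \eqref{mm},
$$D^k\cdot Z=D^{k-1}\cdot(\Delta\cdot Z)\ge c(k-1,l-1)\,\theta\lambda^{k-1}\sum_{h=1}^{l-1}\mu_{l-1,h}\mult_{y_h}Z.$$
The average of the last sum over all orderings is $\frac1l\varphi_{l-1}(D)\sigma(Z)=\lambda\psi_{l-1}\sigma(Z)$. Since $\psi_{l-1}c(k-1,l-1)\ge c(k,l)$, the proof is complete.
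\end{proof}

\section{A numerical lemma}

The next lemma will be used to estimate the constant $c$ of Lemma \ref{cut}.

\begin{lemma}\label{num}
Let $n\ge1$ and $d\ge2n$ be integers. Let $1\ge\rho_1\ge\dots\ge\rho_{d-1}\ge0$ be real numbers, set $a_k=\rho_k+\dots+\rho_{d-1}$ and assume that $a_1\ge d-n-1$. Let $\gamma_1,\dots,\gamma_{d-1}$ be real numbers such that
\begin{equation}\label{gam}
\gamma_k\ge\rho_k\ \hbox{ for }k\ge1,\qquad\gamma_k\ge\frac{2a_k}{d-k}\ \hbox{ for }k\ge2.
\end{equation}
Then for every $I\subseteq\{1,\dots,d-1\}$ with $|I|\le n$ we have
$$P:=\prod_{k\in I}\frac{k+\gamma_k}{k+1}\ge\frac{d-n}{d}.$$
\end{lemma}
\begin{proof}
Set $\delta=d-n$. For $d\le k\le2\delta-1$ put $\rho_k=\gamma_k=0$, and add these indices to $I$. The hypotheses then hold with $(\delta,2\delta)$ in place of $(n,d)$, and $P$ is multiplied by $d/(2\delta)$. So we may assume that $d=2n$, and we must show that $P\ge\frac12$.

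This is clear for $n=1$, so let $n\ge2$. Multiplying all the $\rho_k$ by a common factor at most $1$, we may also assume that $a_1=n-1$.

Set $\rho_0=1$, $\rho_{2n}=0$ and $p_s=\rho_{s-1}-\rho_s\ge0$ for $1\le s\le2n$. Then
$$\sum_sp_s=1,\qquad\sum_ssp_s=n,\qquad\rho_k=\sum_{s>k}p_s,\qquad n-a_k=\sum_sp_s\min\{s,k\}.$$
By \eqref{gam}, for $k\ge2$ we have $\gamma_k\ge\gamma_k':=(k\rho_k+2a_k)/(2n)$. Moreover
$$1-\gamma_k'=\frac1{2n}\sum_sp_sf_s(k),\qquad\hbox{where }f_s(k)=\begin{cases}k&\hbox{if }k<s,\\2s&\hbox{if }k\ge s.\end{cases}$$
In particular $0\le\gamma'_k\le1$. Set $w_k=\log\frac{k+1}k$. The concavity of the logarithm gives $\log\frac{k+1}{k+\gamma_k'}\le(1-\gamma_k')w_k$. Hence, with $J=I\setminus\{1\}$,
\begin{equation}\label{cost}
\sum_{k\in J}\log\frac{k+1}{k+\gamma_k}\le\frac1{2n}\sum_sp_sS_s,\qquad\hbox{where }S_s=\sum_{k\in J}f_s(k)w_k.
\end{equation}

We claim that, for all $s$ and all $x\in(0,1]$,
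\begin{equation}\label{tang}
S_s\le|J|+s(2\log(2x)-1)+2n\Big(\frac1x-1\Big).
\end{equation}
Since $\frac1{k+1}<w_k<\frac1k$, we have $f_s(k)w_k>1$ exactly when $s\le k<2s$. So, with $h=\min\{2s,2n\}$,
$$S_s-|J|\le\sum_{k=s}^{h-1}(2sw_k-1)=2s\log\frac hs+s-h.$$
Now $\log\frac h{2xs}\le\frac h{2xs}-1$. Hence the right-hand side is at most $s(2\log(2x)-1)+h(\frac1x-1)$, and \eqref{tang} follows from $h\le2n$.

Set $b=p_1=1-\rho_1$. We distinguish three cases.

\smallskip
\noindent{\it Case 1: $1\notin I$.} By \eqref{cost} and by \eqref{tang} with $x=1$,
$$-\log P\le\frac1{2n}\big(n+n(2\log2-1)\big)=\log2.$$

\noindent{\it Case 2: $1\in I$ and $b\le\frac12$.} The factor of $P$ with $k=1$ is at least $1-\frac b2$. Since $|J|\le n-1$, we have $S_1\le2(w_2+\dots+w_n)=2\log\frac{n+1}2$. For $s\ge2$ we apply \eqref{tang} with $x=1-b$. As $\sum_{s\ge2}p_s=1-b$ and $\sum_{s\ge2}sp_s=n-b$, we get
\begin{align*}
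\sum_sp_sS_s&\le2b\log\frac{n+1}2+(1-b)(n-1)+(n-b)(2\log(2x)-1)+2nb\\
&=2n\log(2x)+nb+2b-1+2b\log\frac{n+1}{4x}.
\end{align*}
Therefore \eqref{cost} gives
$$-\log(2P)\le F(b)+\frac1n\Big(b-\frac12+b\log\frac{n+1}{4x}\Big),$$
where
$$F(b)=\frac b2+\log\frac{1-b}{1-b/2}=-\sum_{i\ge2}\frac{1-2^{-i}}ib^i\le-\frac38b^2-\frac7{24}b^3.$$
If $b=0$ we are done. Otherwise we use $\log\frac{n+1}{4x}\le\frac{(n+1)b}{4x}-1-\log b$ and obtain
$$-\log(2P)\le\Big(F(b)+\frac{b^2}{4x}\Big)+\frac1n\Big(\frac{b^2}{4x}-b\log b-\frac12\Big).$$
For $b\le\frac12$ we have $\frac{b^2}{4x}\le\frac14b^2+\frac12b^3\le\frac38b^2+\frac7{24}b^3$, so the first bracket is at most $0$. So is the second, because $\frac{b^2}{4x}\le\frac18$ and $-b\log b\le\exp(-1)<\frac38$.

\smallskip
\noindent{\it Case 3: $1\in I$ and $b>\frac12$.} Here $\rho_k<\frac12$ for all $k\ge1$, so $2a_k\ge2(n-1)-(k-1)=2n-k-1$. By \eqref{gam}, for $k\ge2$,
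$$\frac{k+\gamma_k}{k+1}\ge1-\frac1{(k+1)(2n-k)}.$$
The right-hand side equals $1-\frac1{2n}$ for $k=2n-1$, and it is at least $1-\frac1{4n-2}$ for $2\le k\le2n-2$. Hence the product over $J$ is at least
$$\Big(1-\frac1{2n}\Big)\Big(1-\frac1{4n-2}\Big)^{n-2}\ge\frac{2n-1}{2n}\cdot\frac{3n}{4n-2}=\frac34.$$
Finally $\rho_1\ge\frac{n-1}{2n-1}\ge\frac13$, so the factor with $k=1$ is at least $\frac23$. Thus $P\ge\frac12$.
\end{proof}

\section{Vector bundles that separate general points}

Let $X$ be a smooth irreducible projective variety of dimension $n\ge1$, and let $\E$ be a rank $r$ vector bundle that separates $d\ge2$ general points. Fix a subspace $W\subseteq H^0(\E)$ that maps isomorphically onto $\bigoplus_{i=1}^d\E_{x_i}$ for general $x_1,\dots,x_d$.

For a subspace $B\subseteq W$ let $\rk B$ be the rank of the subsheaf of $\E$ that $B$ generates. For $0\le k<d$ and general $x_1,\dots,x_k$, let $W_k\subseteq W$ be the space of sections vanishing at $x_1,\dots,x_k$. It maps isomorphically onto the sum of the fibers at $d-k$ further general points. Therefore
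\begin{equation}\label{rank}
\rk W_k=r\qquad\hbox{and}\qquad\rk B\ge\frac{\dim B}{d-k}\ \hbox{ for every subspace }B\subseteq W_k.
\end{equation}

\begin{lemma}\label{div}
There are numbers $1\ge\rho_1\ge\dots\ge\rho_{d-1}\ge0$, with sum at least $d-n-1$, such that the numbers $\gamma_k=\frac1r\varphi_k(\det\E)-k$ and $a_k=\rho_k+\dots+\rho_{d-1}$ satisfy \eqref{gam}.
\end{lemma}
\begin{proof}
For $1\le k\le d$ and general $x_1,\dots,x_k$, let $A_k\subseteq W$ be the space of sections that vanish to order at least $2$ at $x_1$ and vanish at $x_2,\dots,x_k$. Then $\dim A_1\ge r(d-n-1)$ and $A_d=0$. Set $\rho_k=\frac1r\rk A_k$. The space $A_{k+1}$ is the kernel of the evaluation of $A_k$ at the general point $x_{k+1}$. Hence $\rho_{k+1}\le\rho_k$ and $\dim A_k-\dim A_{k+1}=r\rho_k$. It follows that $\dim A_k=ra_k$ for $k<d$, and in particular $a_1\ge d-n-1$.

Call sections of $\E$ independent if they are linearly independent at the generic point. The wedge product of $r$ independent sections defines a divisor in $|\det\E|$. Its multiplicity at any point is at least the sum of the vanishing orders of the sections there.

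Let $k\le d-1$. Take $r\rho_k$ independent sections in $A_k$ and complete them, by \eqref{rank}, to $r$ independent sections in $W_k$. This gives $\varphi_k(\det\E)\ge rk+r\rho_k$.

Now let $k\ge2$, and define $A_k'$ like $A_k$, with $x_1$ and $x_2$ exchanged. Set $p=\rk(A_k\cap A'_k)$ and $q=\rk(A_k+A'_k)$. Take $p$ independent sections in $A_k\cap A'_k$. Complete them to $q$ independent sections using elements of $A_k\cup A'_k$, and then to $r$ independent sections using elements of $W_k$. This gives $\varphi_k(\det\E)\ge rk+2p+(q-p)$. By \eqref{rank},
$$r\gamma_k\ge p+q\ge\frac{\dim(A_k\cap A'_k)+\dim(A_k+A'_k)}{d-k}=\frac{2ra_k}{d-k}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Lemma \ref{cut} with $D=\det\E$, $\lambda=r$ and $j=d$. In the notation of Lemma \ref{div} we have $\psi_k=\frac{k+\gamma_k}{k+1}$, so $c\ge1-\frac nd$ by Lemma \ref{num}. This is the first assertion. The second is the case $Z=X$.
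\end{proof}

\section{The case of small degree}

For $d<2n$ we need the following consequence of theorems of Barth and Ionescu.

\begin{lemma}\label{list}
Let $X\subseteq\PP^N$ be a smooth irreducible variety of dimension $n$ and degree $d$, with $n<d<2n$. Then $(X,H)$ is one of the following:
\begin{itemize}
\item[(1)] a variety with $b_2(X)=1$;
\item[(2)] a cubic surface;
\item[(3)] $(\PP^2\times\PP^2,\O(1,1))$;
\item[(4)] a scroll over $\PP^1$;
\item[(5)] a divisor in $|2\xi+F|$ on $\PP(\O_{\PP^1}(1)^{\oplus(n-1)}\oplus\O_{\PP^1}^{\oplus2})$, where $n\ge3$, $\xi$ is the tautological class, $F$ is a fiber and $H=\xi_{|X}$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $X$ is embedded by the complete linear system $|H|$. If $N\le2n-2$, then $b_2(X)=1$ by Barth's theorem \cite[Thm.~3.2.1]{laz}. Otherwise $d\le2n-1\le N$. Nondegenerate linearly normal manifolds with $d\le N$ are classified in \cite[\S2, Theorem]{io}. Those with $b_2\ge2$ are:
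\begin{itemize}
\item the varieties in (4) and (5);
\item four more series of quadric fibrations, with $2n\le d\le2n+2$;
\item four varieties with $(n,d)=(3,9),(4,10),(4,11),(5,10)$;
\item the Del Pezzo manifolds with $b_2\ge2$, namely surfaces with $3\le d\le8$, threefolds with $d=6,7$, and $\PP^2\times\PP^2$.
\end{itemize}
The condition $d<2n$ leaves only (2)--(5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{sep}(i), $\E$ separates $d$ general points. By Lemma \ref{one}, the local hypothesis of Theorem \ref{main2} holds with $\theta=(e/r)^m$. So if $d\ge2n$ we get both \eqref{multi} and \eqref{gen}. If $d\le n$, then \eqref{gen} holds because $c_1(\E)$ is nef. It remains to prove \eqref{gen} in the five cases of Lemma \ref{list}. Recall from Lemma \ref{sep}(i) that
\begin{equation}\label{slope}
c_1(\E)\cdot H^{n-1}\ge r(d-1).
\end{equation}

In case (1) we have $c_1(\E)\equiv\alpha H$, with $\alpha\ge r(1-\frac1d)$ by \eqref{slope}. Hence $c_1(\E)^n\ge r^nd(1-\frac1d)^n\ge r^n(d-n)$.

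In case (2) we have $d-n=1$, and \eqref{gen} is Lemma \ref{one} with $Z=X$.

In case (3) we have $n=4$, $d=6$ and $m=2$. Let $\det\E=\O(\alpha,\beta)$ with, say, $\alpha\le\beta$. Then $\alpha\ge e$, and \eqref{slope} reads $3(\alpha+\beta)\ge5r$, so that $\beta\ge\frac56r$. Thus $c_1(\E)^4=6\alpha^2\beta^2\ge2r^2e^2$.

In cases (4) and (5), let $F$ be a fiber of $X\to\PP^1$ and set $f=F/(F\cdot H^{n-1})$. So $f=F$ in case (4) and $f=F/2$ in case (5). The Picard group of $X$ is generated by $H$ and $F$. In case (5) this follows from the Lefschetz theorem, as $2\xi+F$ is ample. Write $c_1(\E)\equiv\alpha H+\beta f$. The fibers are covered by lines, so $\alpha\ge e$.

There is an effective $1$-cycle $R$ on $X$ with $H\cdot R=f\cdot R=1$. Indeed in case (4), since $d<2n$, the bundle defining the scroll has a summand $\O_{\PP^1}(1)$, and we take the corresponding section. In case (5), the surface $\Sigma=\PP(\O_{\PP^1}^{\oplus2})$ has $\xi^2\cdot\Sigma=0$ and $\xi\cdot F\cdot\Sigma=1$. It is not contained in $X$, because $H$ is ample, and we take $R=X\cdot\Sigma$.

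Since $c_1(\E)$ is nef we get $\alpha+\beta\ge0$, while \eqref{slope} reads $d\alpha+\beta\ge r(d-1)$. Therefore
$$d\alpha+n\beta=\frac{d-n}{d-1}(d\alpha+\beta)+\frac{d(n-1)}{d-1}(\alpha+\beta)\ge r(d-n),$$
and so
\begin{equation}\label{fib}
c_1(\E)^n=\alpha^{n-1}(d\alpha+n\beta)\ge r\alpha^{n-1}(d-n).
\end{equation}
As $e\le r$, this proves \eqref{gen} in case (4), where $m\ge n-1$. It also proves \eqref{gen} in case (5) when $\alpha\ge r$.

Finally assume that we are in case (5) with $\alpha\le r$. Here $m\ge n-2$, so by the equality in \eqref{fib} it is enough to show that $\alpha(d\alpha+n\beta)\ge r^2(d-n)$. A general fiber is a smooth quadric whose span is not contained in $X$. Two general points of it thus lie on a smooth conic of the fiber, but not on a line of $X$. Intersecting this conic with the divisor of Lemma \ref{sep}(ii) gives $2\alpha\ge r$. By \eqref{slope},
$$\alpha(d\alpha+n\beta)\ge q(\alpha):=\alpha\big(nr(d-1)-(n-1)d\alpha\big).$$
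The function $q$ is concave and $q(r)=r^2(d-n)$. Since $n\ge3$, also $q(\frac r2)=\frac14r^2((n+1)d-2n)\ge r^2(d-n)$. Hence $q\ge r^2(d-n)$ on $[\frac r2,r]$, as required.
\end{proof}

\section{The case of multiples of the polarization}

We first improve the bound at one point.

\begin{lemma}\label{twist}
Let $X\subseteq\PP^N$ be smooth of dimension $n$, let $t\ge1$ and let $\E$ be a vector bundle that is $0$-regular with respect to $\O_X(t)$. Then $\E(1-t)$ is globally generated.
\end{lemma}
\begin{proof}
We claim that $H^i(\E(j))=0$ for $i\ge1$ and $j\ge-it$. We argue by descending induction on $i$ and ascending induction on $j$, the case $j=-it$ being the hypothesis. Consider the Koszul complex of $n+1$ linear forms with no common zero on $X$. It shows that $H^i(\E(j+1))=0$ if $H^{i+l}(\E(j-l))=0$ for $0\le l\le n$. These vanishings hold by induction, since $j-l\ge-(i+l)t$. This proves the claim. As $1-t-i\ge-it$, the bundle $\E(1-t)$ is $0$-regular with respect to $\O_X(1)$, hence globally generated.
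\end{proof}

Next we construct divisors with high multiplicity at many points. Let $X$ be a smooth irreducible projective $n$-fold. A torsion-free sheaf $\G$ of rank $q$ on $X$ has a determinant line bundle $\det\G=(\Lambda^q\G)^{**}$.

\begin{defi}
Let $\G$ be a torsion-free sheaf, let $V\subseteq H^0(\G)$ be a subspace and let $s$ be a real number. We say that $(\G,V)$ has {\it level at least $s$} if, for every torsion-free quotient $\Q$ of $\G$, the image of $V$ in $H^0(\Q)$ has dimension at least $s\rk\Q$.
\end{defi}

This property passes to torsion-free quotients, and for $s>0$ it implies that $V$ generates $\G$ generically. If $\E$ separates $s$ general points, then $(\E,H^0(\E))$ has level at least $s$.

\begin{lemma}\label{fat}
Let $M\ge1$ be an integer, let $\nu=\binom{M+n-1}{n}$ and let $0<\eta\le1$. Set
$$g_k(s)=(1-\eta)k-\eta^{-2}\exp\big(\eta^2((1+\eta)k-s/\nu)\big).$$
Let $\G$ have rank $q\ge1$ and let $(\G,V)$ have level at least $s>0$. Then, for $k\ge0$ and general $x_1,\dots,x_k\in X$, there are $v_1,\dots,v_q\in V$ such that $v=v_1\wedge\dots\wedge v_q\in H^0(\det\G)$ is nonzero and
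$$\sum_{i=1}^k\mult_{x_i}v\ge qMg_k(s).$$
\end{lemma}
\begin{proof}
If $g_k(s)\le0$, any nonzero $v$ will do. This happens for $k=0$. It also happens for $s\le\nu/\eta$, because then the exponential is at least $\exp(\eta^2k-1)\ge\eta^2k$. So we assume that $s>\nu/\eta$ and use induction on $k$. The tuples $(x_1,\dots,x_k)$ for which the conclusion holds form a constructible set. It is therefore enough to fix a point $x_1$ at which $\G$ is locally free, and to prove the conclusion for general $x_2,\dots,x_k$.

Let $A\subseteq V$ be the space of sections vanishing to order at least $M$ at $x_1$. It has codimension at most $q\nu$. We form the Harder--Narasimhan filtration of the pair $(\G,A)$. That is, we choose a nonzero saturated subsheaf $\G_1$ maximizing $\dim(A\cap H^0(\G_1))/\rk\G_1$, and we repeat with $\G/\G_1$ and the image of $A$. This gives a filtration
$$0=\G_0\subset\G_1\subset\dots\subset\G_l=\G$$
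with torsion-free quotients $\Q_i=\G_i/\G_{i-1}$ of rank $q_i$. Let $A_i\subseteq H^0(\Q_i)$ be the image of $A\cap H^0(\G_i)$ and let $s_i=\dim A_i/q_i$. By maximality, $s_1\ge\dots\ge s_l$ and $(\Q_i,A_i)$ has level at least $s_i$.

Set $z_i=\max\{0,s-s_i\}/\nu$, a nondecreasing sequence. Let $h$ be the number of indices with $z_i=0$. In $H^0(\G/\G_h)$ the image of $V$ has dimension at least $\sum_{i>h}q_is$, while that of $A$ has dimension $\sum_{i>h}q_is_i$. These dimensions differ by at most $q\nu$, so
\begin{equation}\label{loss}
\sum_iq_iz_i\le q.
\end{equation}
Let $j$ be the number of indices with $z_i\le1/\eta$. Let $\Q'=\G/\G_j$, let $q'$ be its rank and let $V'\subseteq H^0(\Q')$ be the image of $V$. Then $q'\le\eta q$ by \eqref{loss}.

The pair $(\Q',V')$ has level at least $s$, and for $i\le j$ the pair $(\Q_i,A_i)$ has level at least $s-\nu z_i>0$. Apply the inductive hypothesis at $x_2,\dots,x_k$ to these pairs, omitting $\Q'$ if it is zero. Lift the sections so obtained to $V$ and to $A\cap H^0(\G_i)$ respectively, and let $v$ be the wedge product of the $q$ lifts. Under the isomorphism
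$$\det\G\cong\det\Q_1\otimes\dots\otimes\det\Q_j\otimes\det\Q'$$
the section $v$ is the product of the nonzero sections given by induction. Indeed this can be checked where all these sheaves are locally free. Thus $v\ne0$, and the multiplicities at $x_2,\dots,x_k$ add up. Also $q-q'$ of the lifts lie in $A$, so $\mult_{x_1}v\ge M(q-q')\ge Mq(1-\eta)$. Hence
\begin{align*}
\frac1M\sum_{i=1}^k\mult_{x_i}v&\ge q(1-\eta)+q'g_{k-1}(s)+\sum_{i\le j}q_ig_{k-1}(s-\nu z_i)\\
&=q(1-\eta)k-\eta^{-2}\exp\big(\eta^2((1+\eta)(k-1)-s/\nu)\big)\Big(q'+\sum_{i\le j}q_i\exp(\eta^2z_i)\Big).
\end{align*}
For $i\le j$ we have $0\le\eta^2z_i\le\eta\le1$, whence $\exp(\eta^2z_i)\le1+(1+\eta)\eta^2z_i$. By \eqref{loss}, the last bracket is at most $q(1+(1+\eta)\eta^2)\le q\exp((1+\eta)\eta^2)$. So the right-hand side is at least $qg_k(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Fix $0<\eta<\frac12$. Choose $M_0=M_0(n,\eta)\ge1$ with $\kappa_n(M_0+1)\ge(1-\eta)n!$, and set
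$$M=\min\{t-1,M_0\},\qquad\nu=\binom{M+n-1}n,\qquad s=t^nd,\qquad j=\Big\lfloor\frac s{(1+\eta)\nu}\Big\rfloor.$$
Since $\kappa_n(t)\le n!$, we have $M^n/\nu=\kappa_n(M+1)\ge(1-\eta)\kappa_n(t)$. Since $M\le M_0$, if $s$ is large in terms of $n$ and $\eta$ only, then
\begin{equation}\label{large}
j\ge(1-\eta)\frac s\nu\qquad\hbox{and}\qquad s\ge\eta^{-4}\binom{2M+n-1}n.
\end{equation}
We assume this from now on.

By Lemma \ref{twist}, the class $c_1(\E)-rMH$ is nef. Hence
$$c_1(\E)^k\cdot Z\ge(rM)^k\deg Z\ge(rM)^k\mult_xZ$$
for every $x\in X$ and every $k$-dimensional subvariety $Z$. So Lemma \ref{cut} applies with $D=\det\E$, $\lambda=rM$ and $\theta=1$. We claim that $\psi_k\ge1-2\eta$ for $1\le k<j$. Note that $\E$ separates $s$ general points, by Lemma \ref{sep}(i) applied to the embedding given by $\O_X(t)$.

Suppose first that $k\ge2\eta^{-3}$. As $(1+\eta)k\le s/\nu$, Lemma \ref{fat} gives
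$$\varphi_k(\det\E)\ge rM\big((1-\eta)k-\eta^{-2}\big)\ge(1-2\eta)rM(k+1).$$

Suppose now that $k<2\eta^{-3}$. Let $W\subseteq H^0(\E)$ map isomorphically onto the sum of the fibers at $s$ general points. Let $B\subseteq W$ be the space of sections vanishing to order at least $2M$ at $k$ general points. By \eqref{large},
$$\dim B\ge rs-rk\binom{2M+n-1}n\ge(1-2\eta)rs.$$
So $\rk B\ge(1-2\eta)r$ by \eqref{rank}, applied to $W_0=W$. Completing $\rk B$ independent sections of $B$ to $r$ independent sections of $W$, we get
$$\varphi_k(\det\E)\ge2Mk(1-2\eta)r\ge(1-2\eta)rM(k+1).$$

This proves the claim. Lemma \ref{cut} with $Z=X$ and \eqref{large} now give
$$c_1(\E)^n\ge(1-2\eta)^n(rM)^nj\ge(1-2\eta)^n(1-\eta)^2\kappa_n(t)\,r^nt^nd.$$
It remains to choose $\eta$ so small that $(1-2\eta)^n(1-\eta)^2\ge1-\varepsilon$. The last assertion of the theorem follows because $t^nd\ge t^n$ and $\kappa_n(t)\to n!$ as $t\to\infty$.
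\end{proof}

\begin{thebibliography}{CKM}

\bibitem[Be]{b} A.~Beauville, {\it An introduction to Ulrich bundles}, Eur. J. Math. {\bf 4} (2018), 26--36.

\bibitem[Bu]{bu} V.~Buttinelli, {\it Positivity of Ulrich bundles in the ample and free case}, arXiv:2403.03139.

\bibitem[CKM]{ckm} E.~Coskun, R.~S.~Kulkarni, Y.~Mustopa, {\it The geometry of Ulrich bundles on del Pezzo surfaces}, arXiv:1105.2575.

\bibitem[ES]{es} D.~Eisenbud, F.-O.~Schreyer, {\it Resultants and Chow forms via exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. {\bf 16} (2003), 537--579.

\bibitem[F]{fu} W.~Fulton, {\it Intersection theory}, second edition, Springer, 1998.

\bibitem[I]{io} P.~Ionescu, {\it On manifolds of small degree}, Comment. Math. Helv. {\bf 83} (2008), 927--940; arXiv:math/0306205.

\bibitem[K]{ku} O.~K\"uchle, {\it Multiple point Seshadri constants and the dimension of adjoint linear series}, Ann. Inst. Fourier {\bf 46} (1996), 63--71.

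\bibitem[La]{laz} R.~Lazarsfeld, {\it Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Lo]{lo} A.~F.~Lopez, {\it On the positivity of the first Chern class of an Ulrich vector bundle}, arXiv:2008.07313.

\bibitem[LMS]{lms} A.~F.~Lopez, R.~Mu\~noz, J.~C.~Sierra, {\it On the classification of non-big Ulrich vector bundles on fourfolds}, Ann. Sc. Norm. Super. Pisa Cl. Sci. {\bf 26} (2025), 707--755.

\bibitem[LS]{ls} A.~F.~Lopez, J.~C.~Sierra, {\it A geometrical view of Ulrich vector bundles}, arXiv:2105.05979.

\bibitem[LT]{lt} A.~F.~Lopez, Y.~Takahashi, {\it On the classification of non-big Ulrich bundles on varieties with Picard number one}, arXiv:2611.38837.

\bibitem[S]{si} J.~C.~Sierra, {\it A degree bound for globally generated vector bundles}, arXiv:0805.4181.

\end{thebibliography}

\end{document}
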